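\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Q}{\mathds{Q}}
\newcommand{\Pb}{\mathds{P}}
\newcommand{\E}{\mathds{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\title[The self-repelling random walk with directed edges at every scale]{The trajectory of the self-repelling random walk with directed edges at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

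\begin{document}

\begin{abstract}
We find the scaling limits of the trajectory of the self-repelling random walk with directed edges of Tóth and Vető at all scales. Marêché and Mountford showed that after certain stopping times of order $N^2$, the walk rescaled by $n$ in space and $n^{3/2}$ in time has a limit, which they did not identify, provided $n\le N^{1/\alpha}$ for some $\alpha>1$. We prove that this limit is the stationary true self-repelling motion of Tóth and Werner, and that the convergence holds whenever $1\ll n\ll N$. When $n$ is of order $N$, the limit is the same motion confined to an interval. Both results also hold after deterministic times. On larger scales the walk forgets its past in total variation: for the walk at time $k$, this takes a time of order $k^{3/4}$ and no less. In particular, the finite-dimensional marginals of the diffusively rescaled walk converge to independent uniform variables.
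\end{abstract}

\maketitle

\section{Introduction}

The ``true'' self-avoiding walk of Amit, Parisi and Peliti \cite{APP} is a nearest-neighbor walk which is pushed away from the regions it has visited most. On $\Z$, when the repulsion comes from the number of crossings of the unoriented edges, Tóth \cite{T95} obtained the scaling exponent $2/3$ through a Ray--Knight argument. Tóth and Werner \cite{TW} then used coalescing Brownian motions to construct the expected scaling limit, the \emph{true self-repelling motion}. Convergence to this process was proven by Newman and Ravishankar \cite{NR} for a lattice model introduced in \cite{TW}, and by Kosygina and Peterson \cite{KP} for the walk of \cite{T95}.

We study the variant with oriented edges, due to Tóth and Vető \cite{TV}. Let $w:\Z\to(0,+\infty)$. Write $\ell_{k,i}^\pm$ for the number of jumps from $i$ to $i\pm1$ among the first $k$ steps, $\Delta_{k,i}=\ell_{k,i}^--\ell_{k,i}^+$, and $\F_k=\sigma(X_0,\dots,X_k)$. The walk starts from $X_0=0$ and obeys
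\begin{equation}\label{eq_rule}
\Pb(X_{k+1}=X_k\pm1\,|\,\F_k)=\frac{w(\pm\Delta_{k,X_k})}{w(\Delta_{k,X_k})+w(-\Delta_{k,X_k})}.
\end{equation}
The usual hypothesis is that $w$ is non-decreasing and non-constant. We only assume the weaker condition
\begin{equation}\label{eq_hyp}
\liminf_{j\to+\infty} w(j)/w(-j)>1.
\end{equation}
For $m\ge1$ and $i\in\Z$, the inverse local times are $\mathbf T_{m,i}^\pm=\inf\{k\,|\,\ell_{k,i}^\pm=m\}$. For a time $\tau$ and a scale $n>0$, we set
\[
Y_t^{\tau,n}=\frac{X_{\tau+tn^{3/2}}-X_\tau}{n},\qquad t\ge0,
\]
where walks are interpolated linearly between integer times. Throughout, times and scales may depend on a parameter $N$ which tends to $+\infty$, and processes converge for the locally uniform topology.

Tóth and Vető proved that the rescaled local times converge to a deterministic triangle. In particular, with $L=2m+|i|$, the time $\mathbf T_{m,i}^\pm$ is close to $L^2$ and the range at that time is close to $[-L,L]$. The fluctuations around the triangle were found by Marêché \cite{M22}, and Mountford, Pimentel and Valle \cite{MPV} showed that $X_k/\sqrt k$ is asymptotically uniform on $[-1,1]$. The closest work to ours is that of Marêché and Mountford \cite{MM}. They proved that the diffusively rescaled walk has no limit point in the Skorohod topology. Their main theorem states that for fixed $\theta>0$ and $x\in\R$, if $\tau=\mathbf T^\pm_{\lfloor N\theta\rfloor,\lfloor Nx\rfloor}$ and $1\ll n\le N^{1/\alpha}$ with $\alpha>1$, then $Y^{\tau,n}$ converges to a non-zero process. They left open whether this process is related to the true self-repelling motion. Since then, Marêché \cite{M26} has constructed that motion above general barriers, and Kosygina, Marêché, Mountford and Peterson \cite{KMMP} have given a general method to deduce functional limit theorems from joint Ray--Knight theorems. As noted in \cite{KMMP}, the walk \eqref{eq_rule} does not satisfy their non-degeneracy assumption.

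Here we identify the limit, remove the restriction on the scale, and treat deterministic times as well as all inverse local times. We first define the limit processes. For $q=(x,y)\in\Q^2$, let $(B_q(x'))_{x'\ge x}$ be standard Brownian motions with $B_q(x)=y$, independent until they meet and coalescing when they do. For rational $x'<x$, let
\begin{equation}\label{eq_dual}
B_q(x')=\sup\{y'\in\Q\,|\,B_{(x',y')}(x)<y\}.
\end{equation}
This extends $B_q$ to a continuous function on $\R$ (see \cite{TW}, or Lemma \ref{lem_lines}). Let $I$ be a closed interval, bounded or not, which contains $0$ and has non-empty interior $I^\circ$. Writing $B_0$ for $B_{(0,0)}$, we set $A_I(q)=\int_I(B_q-B_0)$.

\begin{proposition}\label{prop_limit}
Almost surely, there is a unique continuous function $\Xf^I:[0,+\infty)\to I$ such that $\Xf^I_{A_I(q)}=x$ for all $q=(x,y)\in\Q^2$ with $x\in I^\circ$ and $A_I(q)>0$. These times $A_I(q)$ are dense in $[0,+\infty)$.
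\end{proposition}

For $I=\R$ this is the definition of the \emph{stationary true self-repelling motion}, see \cite[Section 10]{TW} and \cite[Section 2]{Dumaz}. The process $\Xf^I$ is obtained from $\Xf^\R$ by erasing the time spent outside $I$ (Remark \ref{rem_trace}). Let $\rho_0$ be the probability measure on $\Z+\frac12$ with $\rho_0(\pm(j+\frac12))$ proportional to $\prod_{l=1}^j\frac{w(-l)}{w(l)}$ for $j\ge0$. It has exponential tails by \eqref{eq_hyp}. We set $\sigma^2=4\sum_x x^2\rho_0(x)$. We say that intervals converge when their endpoints converge in $[-\infty,+\infty]$.

\begin{theorem}\label{thm_stop}
Let $\tau=\mathbf T_{m,i}^\pm$ and $L=2m+|i|$. Assume that $n\to+\infty$ and that $[\frac{-L-i}{n},\frac{L-i}{n}]$ converges to a closed interval $I$ with non-empty interior. Then $Y^{\tau,n}$ converges in distribution to $(\Xf^I_{t/\sigma})_{t\ge0}$.
\end{theorem}

For $m=\lfloor N\theta\rfloor$ and $i=\lfloor Nx\rfloor$, we have $I=\R$ as soon as $n=o(N)$. By Brownian scaling, the limit found in \cite{MM} is therefore $\sigma^{-2/3}\Xf^\R$. For $n=N$ we get $I=[-2\theta-|x|-x,2\theta+|x|-x]$, so the condition $n=o(N)$ is optimal for that limit. The theorem also applies at the boundary of the range: after the hitting time of $N$, for $1\ll n\ll N$, we get $I=(-\infty,0]$.

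\begin{theorem}\label{thm_det}
Let $k$ be deterministic, $n\to+\infty$ and $\sqrt k/n\to r\in(0,+\infty]$. Then $(X_k/\sqrt k,Y^{k,n})$ converges in distribution to $(U,Y)$, where $U$ is uniform on $[-1,1]$ and, given $U$, the process $Y$ has the law of $(\Xf^I_{t/\sigma})_{t\ge0}$ with $I=[-r(1+U),r(1-U)]$ (read $I=\R$ if $r=+\infty$). If $k_0$ is deterministic and $(k-k_0)/k^{3/4}\to+\infty$, the conditional law given $\F_{k_0}$ converges in probability to the same limit.
\end{theorem}

In particular, $(X_{k+tk^{3/4}}/\sqrt k)_{t\ge0}$ converges to a continuous process with uniform marginals. This process is stationary, since $k$ may be replaced by $k+\lfloor sk^{3/4}\rfloor$.

It remains to describe the scales larger than the range. We identify the edge $\{i,i+1\}$ with $i+\frac12$. Let $e_k=(X_{k-1}+X_k)/2$ be the last edge crossed at time $k$, so that $X_k$ is the endpoint of $e_k$ with the parity of $k$. We set
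\[
\zeta_{k,i}=\Delta_{k,i}+\tfrac12\operatorname{sgn}(e_k-i),\qquad R_k=\lfloor k^{1/2}-k^{9/20}\rfloor,\qquad \Sc_k=\big(e_k,(\zeta_{k,i})_{|i|\le R_k}\big).
\]
Thus $\Sc_k$ records the position and the environment on almost all of the range. Let $\mu_k$ be the law under which the first coordinate is uniform among the $2R_k$ edges of $[-R_k,R_k]$ and the other coordinates are i.i.d.\ with law $\rho_0$, independent of the first. The total variation distance is denoted by $\|\cdot\|$.

\begin{theorem}\label{thm_mix}
Let $\tau$ be a finite stopping time and $\kappa\ge1$ a deterministic integer with $\Pb(\tau\le\kappa)\to1$. Let $k$ be an $\F_\tau$-measurable time such that $(k-\kappa)/\kappa^{3/4}\to+\infty$ in probability. Then
\begin{equation}\label{eq_mix}
\|\Pb(\Sc_k\in\cdot\,|\,\F_\tau)-\mu_k\|\longrightarrow0\quad\text{in probability.}
\end{equation}
Conversely, if $\tau\le k$ are deterministic, $\tau\to+\infty$ and $k-\tau=O(\tau^{3/4})$, then \eqref{eq_mix} fails.
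\end{theorem}

Already for $\tau=0$, this strengthens the limit theorem of \cite{MPV}. It also settles the scales excluded from Theorems \ref{thm_stop} and \ref{thm_det}.

\begin{corollary}\label{cor_noise}
Let $\tau$ be deterministic and $L=\sqrt\tau$, or let $\tau=\mathbf T_{m,i}^\pm$ and $L=2m+|i|$. Assume $n\to+\infty$ and $L/n\to0$. For $0<t_1<\dots<t_p$ and $k_j=\tau+\lfloor t_jn^{3/2}\rfloor$, the variables $X_{k_j}/\sqrt{k_j}$ converge jointly to independent uniform variables on $[-1,1]$. In particular, so do the $X_{\lfloor Nt_j\rfloor}/\sqrt{Nt_j}$.
\end{corollary}

Up to taking subsequences, these statements cover every scale $n\to+\infty$, for both kinds of starting times.

Our proofs do not use the mesoscopic stopping times of \cite{MM}, nor the results of that paper. We work in a discrete system of coalescing lines, in the spirit of \cite[Section 11]{TW} and \cite{NR}, built from the Markov chains of \cite{T95,TV}. The idea of controlling a trajectory by finitely many local time profiles and their merging points is that of \cite{KP,KMMP}. The stationary environment we use appears in a remark of \cite{MM}. To reach deterministic times we follow \cite{MPV} and sum a local limit theorem for inverse local times; what we add is the conditioning on the past and on the environment.

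Section \ref{sec_outline} sketches the argument. Section \ref{sec_main} deduces the theorems from four propositions. Section \ref{sec_notation} constructs the coalescing lines, and Section \ref{sec_heights} uses them to bound the local times. Section \ref{sec_limit} constructs the limit processes and proves convergence in a stationary environment. Section \ref{sec_det} deals with deterministic times. Three elementary estimates are proven in an appendix.

\section{Outline of the proof}\label{sec_outline}

This section is informal.

\subsection{A bond-repelling walk in a cone}
Give the edge $f$ the initial height $|f|-\frac12$, and raise this height by $1$ at each crossing. At the position of the walker, $2\Delta$ is then the height of the left edge minus the height of the right edge. So $X$ is a walk with repulsion on \emph{unoriented} edges, which fills a cone instead of starting from a flat profile. At time $L^2$ the cone is filled up to level $L$, with fluctuations of order $\sqrt L$. Raising the level by $\sqrt L$ takes a time of order $L^{3/2}$, and on this scale the sides of the cone look vertical. This explains both the interval in Theorem \ref{thm_stop} and the time $k^{3/4}$ in Theorem \ref{thm_mix}.

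\subsection{The stationary walk}
Away from the sides of the cone, we replace the environment by a stationary one. The height profiles are then two-sided random walks, which are totally ordered and coalesce. The time at which the walker crosses a given edge at a given height is the area under the corresponding profile, so these times converge. For tightness we use a fine grid of such points. Two profiles started close to each other are very unlikely to stay apart on both sides, and this confines the walker between consecutive visits to the grid. The argument is unchanged if we only count the area above an interval. Hence we never need to analyze how the walk is reflected at the ends of its range: it suffices that it spends little time there.

\subsection{Deterministic times}
We decompose $\{\Sc_k=\omega\}$ according to the height $u$ of the last edge crossed. Given $u$ and $\omega$, the time of this crossing is still random, through the two ends of the profile that $\omega$ does not describe. These ends contribute Gaussian fluctuations of order $L^{27/20}$, whereas increasing $u$ by $2$ adds about $4L$. A local limit theorem and a Riemann sum over $u$ then give a probability that does not depend on the position. The past plays no role once the new profile is well above the old one.

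\section{Proof of Theorems \ref{thm_stop}, \ref{thm_det}, \ref{thm_mix} and Corollary \ref{cor_noise}}\label{sec_main}

We state here four propositions, proven in the later sections, and deduce the main results from them. For an edge $f$ and $u\in\R$, let
\[
h_k(f)=|f|-\tfrac12+\#\{1\le j\le k\,|\,e_j=f\},\qquad W_u(f)=\max(u,h_0(f)).
\]
A \emph{cell} is a pair $z=(e,u)$ made of an edge and an integer. If $u>h_0(e)$, the walk \emph{crosses} $z$ at time $T_z=\inf\{k\,|\,h_k(e)=u\}$. Counting the crossings in both directions gives $\mathbf T_{m,i}^\pm=T_{(i\pm1/2,\,2m+|i|-1)}$.

\begin{proposition}\label{prop_heights}
All the $T_z$ are almost surely finite. For every $\eps>0$ there is $K$ such that, for all $z=(e,u)$ with $u>h_0(e)$, all $s\ge1$ and all $k\ge1$, each of the following has probability at least $1-\eps$:
\begin{enumerate}
\item[(i)] $W_{u-K\sqrt s}\le h_{T_z}\le W_{u+K\sqrt s}$ on the edges of $[e-s,e+s]$;
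\item[(ii)] $|T_z-u^2|\le Ku^{3/2}$;
\item[(iii)] $W_{\sqrt k-Kk^{1/4}}\le h_k\le W_{\sqrt k+Kk^{1/4}}$ and $\max_{j\le k,\,i\in\Z}|\Delta_{j,i}|\le K\ln(k+1)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop_env}
Let $J=\{j\in\Z\,|\,|j|\le u-n^{0.9},\ |j-e|\le n^{1.02}\}$. As $n\to+\infty$, the total variation distance between the law of $(\zeta_{T_z,j})_{j\in J}$ and $\rho_0^{\otimes J}$ tends to $0$, uniformly in $z=(e,u)$ with $u>h_0(e)$.
\end{proposition}

\begin{proposition}\label{prop_past}
Let $k\to+\infty$, $L=\sqrt k$, and $M\to+\infty$ with $M\le L^{1/100}$. Uniformly over $j$ and over the trajectories $(X_0,\dots,X_j)$ such that $h_j\le W_{L-2M\sqrt L}$ and $\max_i|\Delta_{j,i}|\le L^{1/4}$, we have $\|\Pb(\Sc_k\in\cdot\,|\,X_0,\dots,X_j)-\mu_k\|\to0$.
\end{proposition}

Given an edge $\hat e$ and one of its endpoints $\hat X_0$, the \emph{stationary walk} $\hat X$ follows the rule \eqref{eq_rule} with the initial values $\hat\Delta_{0,i}=\hat\zeta_i-\frac12\operatorname{sgn}(\hat e-i)$, the $\hat\zeta_i$ being i.i.d.\ with law $\rho_0$. As before, $\hat\Delta_{\cdot,i}$ gains $1$ at each jump from $i$ to the left and loses $1$ at each jump from $i$ to the right.

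The \emph{trace} of a recurrent walk on an interval $J$ of $\Z$ is obtained by projecting the walk on $J$ and deleting the steps across edges not contained in $J$. The trace follows \eqref{eq_rule} at the interior sites of $J$ and jumps inwards at the endpoints. Therefore, the conditional law of the trace after a stopping time $\tau$ depends only on $X_\tau$ and $(\Delta_{\tau,i})_{i\in J}$, and this dependence is the same for $X$ and $\hat X$.

\begin{proposition}\label{prop_stat}
The stationary walk is recurrent. Suppose $n\to+\infty$ and $(J-\hat X_0)/n\to I$, with $I$ as in Proposition \ref{prop_limit}. If $\hat Z$ is the trace of $\hat X$ on $J$, then $((\hat Z_{tn^{3/2}}-\hat X_0)/n)_{t\ge0}$ converges in distribution to $(\Xf^I_{t/\sigma})_{t\ge0}$.
\end{proposition}

The next lemma allows us to pass from a trace to the walk itself.

\begin{lemma}\label{lem_transfer}
Let $Z$ be the trace on $J$ of $(X_{\tau+j})_{j\ge0}$. Suppose that $\tilde Y_t=(Z_{tn^{3/2}}-X_\tau)/n$ defines a tight sequence of processes, with $\tilde Y_0\to0$ in probability. Suppose also that for all $t,\beta>0$ the following holds in probability: among the first $tn^{3/2}$ steps after $\tau$, those across edges outside $J$ and within distance $\beta n$ of $X_\tau$ are $o(n^{3/2})$ in number, and take place at distance $o(n)$ from $J$. Then $Y^{\tau,n}-\tilde Y$ tends to $0$ locally uniformly, in probability.
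\end{lemma}

\begin{proof}
Let $\vartheta(j)$ be the number of steps across edges of $J$ among the first $j$ steps after $\tau$, so that $Z_{\vartheta(j)}$ is the projection of $X_{\tau+j}$ on $J$. Fix $t$, and choose $\beta$ so that $\sup_{[0,t]}|\tilde Y|\le\beta/2$ with probability close to $1$. For $j\le tn^{3/2}$, up to the first time the walk is at distance $\beta n-1$ or more from $X_\tau$, we have $j-\vartheta(j)=o(n^{3/2})$ and $X_{\tau+j}-Z_{\vartheta(j)}=o(n)$, uniformly and in probability. By the second estimate, with probability close to $1$ this distance is not reached in $tn^{3/2}$ steps. We conclude by the equicontinuity of $\tilde Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stop}]
Let $z=(e,u)=(i\pm\frac12,L-1)$ and take $J$ as in Proposition \ref{prop_env}. Then $(J-X_\tau)/n\to I$. By Propositions \ref{prop_env} and \ref{prop_stat}, the rescaled trace on $J$ after $\tau$ converges to $(\Xf^I_{t/\sigma})_{t\ge0}$. It remains to check the last assumption of Lemma \ref{lem_transfer}.

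Let $s=n^{1.02}$, $\delta=\lceil n^{0.52}\rceil$ and $z'=(e,u+3\delta)$. Since $\delta\gg\sqrt s$, Proposition \ref{prop_heights}(i) shows that with probability tending to $1$,
\[
W_{u-\delta}\le h_{T_z}\le W_{u+\delta}\quad\text{and}\quad W_{u+2\delta}\le h_{T_{z'}}\le W_{u+4\delta}\qquad\text{on }[e-s,e+s].
\]
On this event, each edge of $J$ is crossed at least $\delta$ times between $T_z$ and $T_{z'}$. As the length of $J$ is at least of order $n$, we get $T_{z'}-T_z\gg n^{3/2}$. During the same period, an edge $f$ of $[e-s,e+s]$ is crossed at most $5\delta$ times, and not at all if $h_0(f)\ge u+4\delta$. So only $O(n^{0.9})$ edges outside $J$ and within distance $\beta n$ of $X_\tau$ are crossed. They are at distance $O(n^{0.9})$ from $J$ and account for $O(n^{1.42})$ steps.
\end{proof}

\begin{proof}[Proof of \eqref{eq_mix}]
Let $L=\sqrt k$ and $M=\min(\frac{L-\sqrt\kappa}{4\sqrt L},L^{1/100})$. When $k\ge\kappa$ we have
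\[
\frac{L-\sqrt\kappa}{\sqrt L}\ge\frac{k-\kappa}{2k^{3/4}}\ge\frac12\min\Big(\frac{k-\kappa}{(2\kappa)^{3/4}},\frac{k^{1/4}}2\Big),
\]
so $M\to+\infty$ in probability. By Proposition \ref{prop_heights}(iii) at time $\kappa$, with probability tending to $1$ we have $h_\tau\le h_\kappa\le W_{\sqrt\kappa+2M\sqrt L}\le W_{L-2M\sqrt L}$ and $\max_i|\Delta_{\tau,i}|\le L^{1/4}$. Since $k$ and $M$ are $\F_\tau$-measurable, Proposition \ref{prop_past} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_det}]
The first claim is the case $k_0=0$ of the second. Let $Z$ be the trace on $J=[-R_k,R_k]$ after time $k$. Consider the stationary walk with $\hat e$ uniform among the edges of $J$ and $\hat X_0$ of the parity of $k$. By \eqref{eq_mix}, the total variation distance between the conditional law of $(X_k,Z)$ given $\F_{k_0}$ and the law of $(\hat X_0,\hat Z)$ tends to $0$ in probability. Now $\hat X_0/\sqrt k$ converges in distribution to $U$. Moreover, along any deterministic sequence with $\hat X_0/\sqrt k\to x\in(-1,1)$, the interval $(J-\hat X_0)/n$ converges to $[-r(1+x),r(1-x)]$. Proposition \ref{prop_stat} and dominated convergence thus prove the theorem with the rescaled trace in place of $Y^{k,n}$.

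We now apply Lemma \ref{lem_transfer}. If $r=+\infty$, then with probability tending to $1$ all edges within distance $\beta n$ of $X_k$ are in $J$. If $r<+\infty$, let $k'=k+\lceil tn^{3/2}\rceil$, so that $\sqrt{k'}=\sqrt k+O(k^{1/4})$. By Proposition \ref{prop_heights}(iii), in probability, $h_{k'}-h_k$ is uniformly $O(k^{1/4})$ and vanishes for $|f|\ge\sqrt k+O(k^{1/4})$. The steps outside $J$ are therefore $O(k^{7/10})=o(n^{3/2})$ in number, at distance $O(k^{9/20})=o(n)$ from $J$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm_mix}]
We use Theorem \ref{thm_det} at time $\tau$ with $n=\sqrt\tau$, together with Lemma \ref{lem_stay} below. They show that, with probability bounded away from $0$, the walk stays to the left of $\sqrt\tau/2$ during $[\tau,k]$. In that case $\zeta_{k,i}=\Delta_{\tau,i}-\frac12$ for all $\sqrt\tau/2+1<i\le R_k$. These values are $\F_\tau$-measurable, and the $\mu_k$-probability of any prescribed values at these sites tends to $0$. Hence the expectation of the distance in \eqref{eq_mix} stays bounded away from $0$.
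\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_noise}]
By Proposition \ref{prop_heights}(ii), there is a deterministic $\eta=o(n^{3/2})$ such that $|\tau-L^2|\le\eta$ with probability tending to $1$. Let $t_0=0$, $k_0=\tau$ and $\kappa_j=\lceil L^2+\eta+t_jn^{3/2}\rceil+1$. With probability tending to $1$, we have $k_j\le\kappa_j$ and $k_{j+1}-\kappa_j\ge\frac12(t_{j+1}-t_j)n^{3/2}$. Moreover $\kappa_j^{3/4}=O(L^{3/2}+n^{9/8})=o(n^{3/2})$. By \eqref{eq_mix}, the variable $X_{k_{j+1}}/\sqrt{k_{j+1}}$ is asymptotically uniform given $\F_{k_j}$, which proves the first claim. For the second, take $\tau=0$ and $n=N^{2/3}$.
\end{proof}

\section{Notation and auxiliary random variables}\label{sec_notation}

From now on, $c$ and $C$ are positive constants that depend only on $w$ and may change from line to line. Congruences are modulo $2$.

Let $\xi$ be the Markov chain on $\Z$ that jumps from $j$ to $j+1$ with probability $p(j)=\frac{w(-j)}{w(j)+w(-j)}$, and to $j-1$ otherwise. It describes the successive values of $\Delta$ at a given site, and $-\xi$ has the same transitions. Detailed balance shows that its invariant law $\pi$ satisfies $2\pi(j)p(j)=\rho_0(j+\frac12)$. By \eqref{eq_hyp}, for small $\lambda>0$ the function $V(j)=\exp(\lambda|j|)$ satisfies $\E_jV(\xi(1))\le(1-c)V(j)$ outside a finite set. For an irreducible aperiodic chain, such a drift condition bounds the total variation distance to equilibrium at time $t$, starting from $j_0$, by $CV(j_0)\exp(-ct)$ \cite[Theorem 15.0.1]{MT}. Applying this to the two-step chain on each parity class, we get
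\begin{equation}\label{eq_ergodic}
|\Pb_{j_0}(\xi(t)=j)-2\pi(j)|\le C\exp(C|j_0|-ct)\qquad\text{if }j\equiv j_0+t.
\end{equation}
The invariance of $\pi$ also gives $\Pb_0(\xi(t)=j)\le\pi(j)/\pi(0)$.

We attach independent copies $\xi_i$ of this chain to the sites $i\in\Z$, in one of two ways.
\begin{itemize}
\item In the \emph{cone model}, $\xi_i(v)$ is defined for $v\ge|i|$, and $\xi_i(|i|)=0$.
\item In the \emph{stationary model}, $\xi_i(v)$ is defined for all $v\in\Z$, and has law $2\pi$ restricted to the integers congruent to $v-i$.
\end{itemize}
The \emph{vertices} of site $i$ are the points $(v+\xi_i(v),v-\xi_i(v))$. Their coordinates are congruent to $i$, and consecutive vertices differ by $(2,0)$ or $(0,2)$. The \emph{staircase} $\Gamma_i\subset\Z^2$ consists of the vertices and the midpoints of the segments joining consecutive vertices. In the cone model, we add the point $(h_0(i-\frac12),h_0(i+\frac12))$ just before the first vertex when $i\ne0$. We regard it as the midpoint of a horizontal segment if $i>0$, and of a vertical one if $i<0$.

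The set $\Gamma_i$ is totally ordered for the coordinatewise order. If $a\not\equiv i$, it has exactly one point with first coordinate $a$, the midpoint $(a,\Phi_i(a))$ of a horizontal segment. If $b\not\equiv i$, it has exactly one point $(\Phi_i^*(b),b)$ with second coordinate $b$. In the cone model this holds for $a\ge h_0(i-\frac12)$ and $b\ge h_0(i+\frac12)$. The maps $\Phi_i$ and $\Phi_i^*$ are non-decreasing and their values are congruent to $i$.

We can therefore iterate these maps. A \emph{forward line} is a function $H$, defined from some edge onwards, with $H(i-\frac12)\not\equiv i$ and $H(i+\frac12)=\Phi_i(H(i-\frac12))$. \emph{Backward lines} go to the left and use the $\Phi^*_i$. Both models are symmetric under reflection, so we state estimates for forward lines only. Let $\nu$ be the law of $2\zeta$ when $\zeta$ has law $\rho_0$. It is symmetric with variance $\sigma^2$.

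\begin{lemma}\label{lem_site}
Let $a\not\equiv i$.
\begin{enumerate}
\item[(i)] In the stationary model, $\Phi_i(a)-a$ has law $\nu$.
\item[(ii)] In both models, given $\Gamma_i$ up to a vertex $(a_0,b_0)$ with $a_0<a$, the law of $\Phi_i(a)-a$ is within $C\exp(C|a_0-b_0|-c(a-a_0))$ of $\nu$ in total variation.
\item[(iii)] In the cone model, for $y=a-|i|\ge1$, the law $\nu_y$ of $\Phi_i(a)-a$ depends only on $y$ and charges every odd integer $x\ge-y$. Moreover $\nu_y\le C\nu$, and both $\|\nu_y-\nu\|$ and the absolute value of the mean of $\nu_y$ are at most $C\exp(-cy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Phi_i(a)-a=-(2j+1)$ if and only if $\xi_i(a-1-j)=j$ and $\xi_i(a-j)=j+1$. In the stationary model this has probability $2\pi(j)p(j)=\rho_0(j+\frac12)$, which proves (i).

For (ii), let $j_0=(a_0-b_0)/2$. When $t=a-a_0-1-j+j_0$ is non-negative, the conditional probability is $\Pb_{j_0}(\xi(t)=j)p(j)$. We may assume $|j_0|\le(a-a_0)/2-1$, as the bound is trivial otherwise. We then sum \eqref{eq_ergodic} over $|j|\le(a-a_0)/2$. The other values of $j$ have mass at most $C\exp(-c(a-a_0))$ under $\nu$.

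For (iii), the probability is $\Pb_0(\xi(y-1-j)=j)p(j)\le C\rho_0(j+\frac12)$, and it is positive when $j\le(y-1)/2$. The total variation bound follows from (ii), and the bound on the mean follows from it by the Cauchy--Schwarz inequality.
\end{proof}

A \emph{profile} is a function $h$ on the edges such that $(h(i-\frac12),h(i+\frac12))\in\Gamma_i$ for every $i$. We call this pair the \emph{point of $h$ at $i$}. Each cell $z=(e,u)$, with $u>h_0(e)$ in the cone model, defines a profile $\Lambda_z$ as follows. One of the heights $u-1$ and $u$ has the parity needed to start a forward line at $e$, and the other has the parity needed to start a backward line. We let $\Lambda_z$ be equal to this forward line to the right of $e$, to this backward line to the left of $e$, and to $u$ at $e$. A segment of a staircase contains both its midpoint and its ends, so $\Lambda_z$ and $\Lambda_z-\one_e$ are both profiles.

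\begin{lemma}\label{lem_order}
Any two profiles $h,h'$ satisfy $h\le h'$ or $h'\le h$. For $z=(e,u)$, we have $h\le\Lambda_z$ if $h(e)<u$, and $h\ge\Lambda_z$ if $h(e)\ge u$.
\end{lemma}

\begin{proof}
Suppose $h(i-\frac12)<h'(i-\frac12)$. Since $\Gamma_i$ is totally ordered, $h(i+\frac12)\le h'(i+\frac12)$. If equality holds, the common value $b$ is the second coordinate of two points of $\Gamma_i$, so $b\equiv i$. From the edge $i+\frac12$ onwards, both profiles must then be the forward line started at height $b$. Thus $h\le h'$ on all edges to the right, and by symmetry on all edges to the left. For the second claim, compare $h$ with $\Lambda_z$ if $h(e)<u$, and with $\Lambda_z-\one_e$ if $h(e)\ge u$.
\end{proof}

We now construct the walks. Suppose we are given a position $X_k$ and a profile $h_k$ whose point is a vertex at $X_k$, a horizontal midpoint at each $i>X_k$, and a vertical midpoint at each $i<X_k$. The walker jumps to the left if the segment of $\Gamma_{X_k}$ starting from that vertex is horizontal, and to the right otherwise. The height of the edge crossed increases by $1$. The point at the old position becomes a midpoint and the point at the new position becomes a vertex, so the same structure holds at time $k+1$.

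The first vertex of $\Gamma_i$ at or after the point of $h_k$ is the \emph{current vertex} of $i$. We let $\Delta_{k,i}$ be half of its first coordinate minus half of its second. Given the past, the staircases are known up to their current vertices and continue independently according to the chain $\xi$. So the walk follows \eqref{eq_rule}. In the cone model, starting from $h_0$ and $X_0=0$, we obtain the walk $X$ and its heights $h_k$.

\begin{lemma}\label{lem_cross}
In either model, let $h_0$ be the initial profile and $z=(e,u)$ a cell with $u>h_0(e)$. If $\Lambda_z-h_0$ has finite support, then $T_z=\sum_f(\Lambda_z(f)-h_0(f))$ and $h_{T_z}=\Lambda_z$. The position $X_{T_z}$ is the endpoint of $e$ congruent to $u$. The increments at site $i$ of the two lines forming $\Lambda_z$ are
\begin{equation}\label{eq_incr}
\Phi_i(a)-a=-2\zeta_{T_z,i}\quad\text{for }i>e,\qquad\Phi_i^*(b)-b=2\zeta_{T_z,i}\quad\text{for }i<e,
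\end{equation}
where $a$ and $b$ are the heights at which these lines arrive at $i$.
\end{lemma}

\begin{proof}
Let $t$ be the sum, which is positive by Lemma \ref{lem_order}. The profiles $h_t$ and $\Lambda_z$ are comparable and their difference sums to $0$, so they are equal. Likewise $h_{t-1}=\Lambda_z-\one_e$, whence $T_z=t$. The point of $\Lambda_z$ at $X_{T_z}$ is a vertex, so $X_{T_z}\equiv u$. Finally, the current vertex of $i$ is $(a+1,\Phi_i(a))$ if $i>e$ and $(\Phi^*_i(b),b+1)$ if $i<e$, which gives \eqref{eq_incr}.
\end{proof}

In the stationary model, we start from the profile $\hat h_0=\Lambda_{z_0}$ for a deterministic cell $z_0=(\hat e,u_0)$, at the endpoint of $\hat e$ congruent to $u_0$. The computation leading to \eqref{eq_incr} and Lemma \ref{lem_site}(i) show that the initial environment is that of the stationary walk. Prescribing this environment at finitely many consecutive sites around $\hat e$ prescribes one step of each of their chains. By the Markov property, the staircases continue independently beyond their current vertices. The resulting walk is thus $\hat X$.

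\section{Bounds on the heights}\label{sec_heights}

In this section we use the cone model and prove Propositions \ref{prop_heights} and \ref{prop_env}. Similar estimates appear in \cite{TV,M22}, but we need them uniformly in the cell and in the length of the window.

Let $H$ be a forward line started at an edge $e$ and at height $a$, and let $f_*$ be the first edge at which $H=h_0$. For parity reasons $f_*>0$. Since $\Phi_i(i-1)=i$ for $i>0$, we have $H=h_0$ beyond $f_*$, and we say that the line is \emph{absorbed} at $f_*$.

\begin{lemma}\label{lem_line}
For all $s,K\ge1$,
\[
\Pb\Big(\max_{e\le f\le\min(f_*,\,e+s)}|H(f)-a|>K\sqrt s\Big)\le C/K.
\]
Moreover, $f_*$ is almost surely finite.
\end{lemma}

\begin{proof}
Let $y_i=H(i-\frac12)-|i|$. For $e<i<f_*$ we have $y_i\ge1$, and the increment of $H$ at site $i$ has conditional law $\nu_{y_i}$. We show in the appendix that for all small enough $\lambda>0$,
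\begin{equation}\label{eq_green}
\E\sum_{e<i<f_*}\exp(-\lambda y_i)\le C_\lambda,
\end{equation}
where $C_\lambda$ does not depend on $e$ or $a$. By Lemma \ref{lem_site}(iii), the line stopped at $f_*$ is then the sum of a martingale whose increments have bounded variance and of a process whose total variation has bounded expectation. The inequalities of Doob and Markov give the estimate. Since $H\ge h_0$, taking $K=s^{1/4}$ and letting $s\to+\infty$ shows that $f_*<+\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_heights}]
The $T_z$ are finite by Lemmas \ref{lem_line} and \ref{lem_cross}. On the complement of the event in Lemma \ref{lem_line}, we have $W_{a-K\sqrt s}\le H\le W_{a+K\sqrt s}$ on $[e,e+s]$. Indeed, before absorption we use $H\ge h_0$, and after absorption we have $H=h_0\ge H(f_*)$. Applying this to the two lines forming $\Lambda_z$ proves (i).

In (ii) and (iii) we may assume that $u$ and $k$ are large, since finitely many cases can be handled by increasing $K$. We have $|e|\le u$, so (i) with $s=5u$ covers $[-4u,4u]$. For large $u$ it implies that the edges near $\pm3u$ are not crossed by time $T_z$, hence neither are those beyond. For a suitable $K'$ we thus have, with probability at least $1-\eps$,
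\[
W_{u-K'\sqrt u}\le h_{T_z}\le W_{u+K'\sqrt u}\qquad\text{on all edges.}
\]
Since $v^2\le\sum_f(W_v(f)-h_0(f))\le(v+1)^2$ for $v\ge0$, this gives (ii). Applied to $z_\pm=(\frac12,\lfloor\sqrt k\pm2K'k^{1/4}\rfloor)$, it also gives $T_{z_-}\le k\le T_{z_+}$, and the first part of (iii) follows because $h_k$ increases with $k$. For the second part, the $\Delta_{j,i}$ with $j\le k$ are either $0$ or among the first $k+1$ values of the chains $\xi_i$ with $|i|\le k$. A union bound and $\Pb_0(\xi(t)=\cdot)\le C\pi$ conclude the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_env}]
The two sides of $e$ use different staircases, so it suffices to treat the sites $j>e$. We reveal the forward line of $z$ one site at a time. By \eqref{eq_incr} and Lemma \ref{lem_site}(iii), using extra randomness we can construct $\zeta_j'$ whose conditional law given all previous steps is $\rho_0$, and which differs from $\zeta_{T_z,j}$ with conditional probability at most $C\exp(-cy_j)$. The $\zeta'_j$ are i.i.d. By Proposition \ref{prop_heights}(i), with probability tending to $1$ we have $y_j\ge n^{0.9}/2$ for all $j\in J$ with $j>e$. The probability of a discrepancy in $J$ is therefore at most $o(1)+Cn^{1.02}\exp(-cn^{0.9})$.
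\end{proof}

\section{The limit process and the stationary walk}\label{sec_limit}

In this section we use the stationary model and prove Propositions \ref{prop_limit} and \ref{prop_stat}. By translation we may take $z_0=(\frac12,0)$ or $(\frac12,1)$. Each line is a random walk with i.i.d.\ steps of law $\nu$. Conditioning on $\Phi_i(a)$ and using Lemma \ref{lem_site}(ii), we see that
\begin{equation}\label{eq_indep}
\big(\Phi_i(a)-a,\ \Phi_i(a+d)-a-d\big)\text{ converges in distribution to }\nu\otimes\nu
\end{equation}
as the even integer $d$ tends to $+\infty$. The next lemma is proven in the appendix.

\begin{lemma}\label{lem_coal}
Two forward lines at distance $d$ at some edge are still distinct $t\ge1$ edges further with probability at most $Cd/\sqrt t$.
\end{lemma}

It follows that $\Lambda_z-\hat h_0$ has finite support for all $z$. By Lemma \ref{lem_cross}, the stationary walk crosses every cell above $\hat h_0$, so it is recurrent.

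For $q=(x,y)\in\Q^2\setminus\{0\}$, let $z(q)=(\lfloor nx\rfloor+\frac12,\lfloor\sigma\sqrt n\,y\rfloor)$, and let $z(0)=z_0$. We set $B^n_q(x')=\Lambda_{z(q)}(nx')/(\sigma\sqrt n)$, interpolating linearly between edges.

\begin{lemma}\label{lem_lines}
The family $(B^n_q)_{q\in\Q^2}$ converges in distribution to $(B_q)_{q\in\Q^2}$. Each $B_q$ is a two-sided Brownian motion through $q$, and any two of these functions are comparable.
\end{lemma}

\begin{proof}
By Donsker's theorem the family is tight, and in any subsequential limit $(B_q)$ each function is a two-sided Brownian motion through $q$. These functions are pairwise comparable by Lemma \ref{lem_order}. We have to identify their joint law.

The forward lines are martingales in the filtration that reveals the staircases from left to right. The conditional covariance of the increments of two lines at distance $d$ is a number $\gamma(d)$ with $|\gamma(d)|\le\sigma^2$. By \eqref{eq_indep} and uniform integrability, $\gamma(d)\to0$ as $d\to+\infty$. After rescaling, the compensator of the product of two lines is $1$-Lipschitz, so we may assume that it converges too. The martingale properties pass to the limit, since fourth moments are bounded. Hence the forward parts of the $B_q$ are Brownian motions in a common filtration, and the bracket of two of them is constant on every interval where they differ. Their difference is a martingale of constant sign, so it stays at $0$ once it gets there. By Lévy's characterization, applied between successive starting and meeting times, any finite number of them are independent coalescing Brownian motions.

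Finally, let $q=(x,y)$ and $q'=(x',y')$ with $x'<x$. Almost surely $B_{q'}(x)\ne y$. By comparability, $B_{q'}(x)<y$ implies $y'\le B_q(x')$, and $B_{q'}(x)>y$ implies $y'\ge B_q(x')$. This proves \eqref{eq_dual}, which determines the backward parts.
\end{proof}

\begin{proof}[Proof of Propositions \ref{prop_limit} and \ref{prop_stat}]
Let $J/n\to I$, and set
\[
Z^n_t=\frac{\hat Z_{t\sigma n^{3/2}}}{n},\qquad A^n(q)=\frac1{\sigma n^{3/2}}\sum_{f\text{ edge of }J}\big(\Lambda_{z(q)}(f)-\hat h_0(f)\big).
\]
We must show that $\Xf^I$ exists and that $Z^n$ converges to it.

\emph{Step 1: the crossing times.} Fix $q$. At the first edge to the right of both starting points, the expected distance between $\Lambda_{z(q)}$ and $\hat h_0$ is $O(\sqrt n)$, and similarly on the left. By Lemma \ref{lem_coal}, the probability that $B^n_q$ and $B^n_0$ differ somewhere outside $[-\beta,\beta]$ is $O(\beta^{-1/2})$, uniformly in large $n$. Hence $B_q-B_0$ has compact support, and the $A^n(q)$ converge to the $A_I(q)$ jointly with the lines.

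For distinct $q=(x,y)$ and $q'$ with $x\in I^\circ$, the functions $B_q$ and $B_{q'}$ are comparable and almost surely differ at $x$, so $A_I(q)\ne A_I(q')$. If $x\in I^\circ$, $n$ is large and $A^n(q)>0$, then Lemmas \ref{lem_order} and \ref{lem_cross} show that the trace crosses $z(q)$ at the rescaled time $A^n(q)$. Thus
\begin{equation}\label{eq_visit}
Z^n_{A^n(q)}=x+O(1/n).
\end{equation}

\emph{Step 2: a grid.} Fix $t,\eta>0$. For rational $x_*\in I^\circ$, we have $A_I((x_*,y_*))\to+\infty$ in probability as $y_*\to+\infty$. So we can choose $q_*=(x_*,y_*)$ and then $\beta\ge1$ such that, for large $n$, the following holds with probability at least $1-\eta$: we have $A^n(q_*)>t+1$, the functions $B^n_{q_*}$ and $B^n_0$ agree outside $[-\beta,\beta]$, and both are bounded by $\beta$ in absolute value on $[-\beta-1,\beta+1]$. Until the walk crosses $z(q_*)$, its rescaled profile lies between these two functions.

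For rational $\eps,\delta\in(0,1)$, let $G$ be the set of $(x,y)\in\eps\Z\times\delta\Z$ with $x\in I^\circ$, $|x|\le\beta$ and $|y|\le\beta+2$. Call $(x,y)\in G$ \emph{bad} if the profiles of $z(x,y)$ and $z(x,y+\delta)$ differ at both edges $e\pm\lceil\eps n\rceil$, where $e=\lfloor nx\rfloor+\frac12$. The two sides of $e$ are independent, so by Lemma \ref{lem_coal} this has probability at most $C\delta^2/\eps$ for large $n$. The probability that some point of $G$ is bad is thus at most $C\beta^2\delta/\eps^2$. Given $\eps$, we choose $\delta$ to make this smaller than $\eta$. From now on we work on the event of probability at least $1-2\eta$ on which the previous conditions hold and no point is bad.

Consider times $k_1<k_2\le T_{z(q_*)}$ such that the walk crosses no cell of $z(G)$ during $(k_1,k_2]$. Let $e$ be the edge of a column of $G$. There are two consecutive cells $z=(e,u)$ and $z'=(e,u')$ of this column with $u\le\hat h_{k_1}(e)\le\hat h_{k_2}(e)<u'$. Lemma \ref{lem_order} gives $\Lambda_z\le\hat h_{k_1}\le\hat h_{k_2}\le\Lambda_{z'}$. Hence one of the edges $e\pm\lceil\eps n\rceil$ is not crossed during $(k_1,k_2]$.

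The edges crossed during $(k_1,k_2]$ form an interval contained in $[-\beta n-1,\beta n+1]$. As the above holds for every column, for large $n$ at most $4\eps n$ of these edges are in $J$. Each is crossed at most $2\beta\sigma\sqrt n$ times. Consequently, for large $n$, the times $A^n(q)$ with $q\in G$ cut $[0,t]$ into intervals of length at most $9\beta\eps$, on each of which $Z^n$ oscillates by at most $5\eps$.

\emph{Step 3: conclusion.} The finitely many $A^n(q)$, $q\in G$, converge to distinct limits. So there is $\eta'>0$ such that, for large $n$, they are more than $\eta'$ apart with probability at least $1-\eta$. With probability at least $1-3\eta$, the process $Z^n$ then oscillates by at most $10\eps$ on every subinterval of $[0,t]$ of length $\eta'$. Since $Z^n_0\to0$, the sequence $Z^n$ is tight.

As $\beta$ does not depend on $\eps$, the bound $9\beta\eps$ also shows that the positive $A_I(q)$ with $x\in I^\circ$ are almost surely dense in $[0,+\infty)$. By \eqref{eq_visit}, in any subsequential limit $(Z,(B_q))$ of $(Z^n,(B^n_q))$, the process $Z$ is continuous and satisfies $Z_{A_I(q)}=x$ at all these times. Such a function therefore exists almost surely, and it is unique by density. This proves both propositions.
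\end{proof}

\begin{remark}\label{rem_trace}
Before time $T_{z(q)}$, the edge $f$ is crossed $\Lambda_{z(q)}(f)-\hat h_0(f)$ times. Passing to the limit, when $A_\R(q)>0$ we get $\int_0^{A_\R(q)}\varphi(\Xf^\R_t)\,dt=\int\varphi\,(B_q-B_0)$ for continuous compactly supported $\varphi$, hence also for indicators of intervals. So the clock $\vartheta(t)=\int_0^t\one_I(\Xf^\R_s)\,ds$ satisfies $\vartheta(A_\R(q))=A_I(q)$. By density and continuity, $\Xf^\R_t=\Xf^I_{\vartheta(t)}$ whenever $\Xf^\R_t\in I^\circ$.
\end{remark}

\begin{lemma}\label{lem_stay}
For $t>0$ and $x\in I^\circ$ with $x>0$, we have $\Pb(\sup_{[0,t]}\Xf^I\le x)>0$.
\end{lemma}

\begin{proof}
Let $q=(0,1)$. On $[0,+\infty)$, the difference $B_q-B_0$ is a Brownian motion of variance $2$ started at $1$ and absorbed at $0$. With positive probability it is absorbed before $x$ and its integral exceeds $t$, so that $A_I(q)>t$. On this event, if $q'=(x',y')$ with $x'>x$, then almost surely $y'\ne B_0(x')=B_q(x')$. Hence $B_{q'}\le B_0$ or $B_{q'}\ge B_q$, and $A_I(q')\notin(0,t]$. We conclude by the density statement in Proposition \ref{prop_limit}.
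\end{proof}

\section{The environment at a deterministic time}\label{sec_det}

In this section we prove Proposition \ref{prop_past}. We need the following estimate, proven in the appendix.

\begin{lemma}\label{lem_fourier}
Let $(S_l)$ be a random walk started at $0$ with steps of law $\rho_0$. For $g\ge1$, $|\theta|\le\pi$ and any function $F$ with $|F|\le1$,
\[
\big|\E\big[\exp(\mathrm i\theta(S_1+\dots+S_{2g}))F(S_{2g})\big]\big|\le\exp(-c\min(g^3\theta^2,g)).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_past}]
We use the cone model, and write $\Pb'$ for the probability conditioned on the given trajectory. Set
\[
R=R_k,\qquad R'=\lfloor L-M\sqrt L\rfloor,\qquad d=R'-R\sim L^{9/10}.
\]
Under $\Pb'$ the staircases are independent. The sites $|i|>R'$ have not been visited, so their staircases have their original law. For $|i|\le R'$, the coordinates of the current vertex are at most $L-M\sqrt L+2$ and differ by at most $2L^{1/4}$. By Lemma \ref{lem_site}(ii), for large $k$,
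\begin{equation}\label{eq_fresh}
\big\|\Pb'(\Phi_i(a)-a\in\cdot)-\nu\big\|\le\exp(-\sqrt L)\qquad\text{if }|i|\le R'\text{ and }a\ge L-\tfrac12M\sqrt L,
\end{equation}
and the same holds for $\Phi_i^*$.

Let $\omega=(e,(\zeta_i)_{|i|\le R})$ be a point of the support of $\mu_k$. We set $\zeta_i=0$ for $|i|>R$, and
\[
S_\omega(f)=-2\sum_{e<i<f}\zeta_i\quad\text{for }f\ge e,\qquad S_\omega(f)=2\sum_{f<i<e}\zeta_i\quad\text{for }f<e.
\]
Call $\omega$ \emph{good} if $|S_\omega|\le\sqrt{ML}$ everywhere and $\rho_0(\zeta_i)\ge L^{-2}$ for all $|i|\le R$. Under $\mu_k$, the first condition fails with probability at most $C/M$ by Kolmogorov's inequality. The second fails with probability at most $(2R+1)L^{-4/3}\sum_x\rho_0(x)^{1/3}$. So $\omega$ is good with probability tending to $1$.

Fix $\beta>0$ and a good $\omega$, and define
\[
\bar T(u)=\sum_{|f|<R'}(u+S_\omega(f)-h_0(f))=2R'u-R'(R'-1)+\sum_{|f|<R'}S_\omega(f).
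\]
Let $\mathcal U$ be the set of integers $u\equiv k$ such that $|\bar T(u)-k|\le\beta d^{3/2}$. Since $(L^2+R'^2)/(2R')=L+O(M^2)$, every $u\in\mathcal U$ satisfies $u=L+O(\sqrt{ML})$. For such a $u$, let $z=(e,u)$ and $E_u=\{\zeta_{T_z,i}=\zeta_i\text{ for all }|i|\le R\}$. All estimates below are uniform in the past trajectory, in the good $\omega$ and in $u\in\mathcal U$.

\emph{Step 1: the probability of $E_u$.} By \eqref{eq_incr}, the event $E_u$ prescribes the increments of the two lines of $z$ at the sites $|i|\le R$. The heights involved are $L+O(\sqrt{ML})$, so \eqref{eq_fresh} applies at each site and
\begin{equation}\label{eq_Eu}
\Pb'(E_u)=\prod_{|i|\le R}\big(\rho_0(\zeta_i)+O(\exp(-\sqrt L))\big)=(1+o(1))\,2R\,\mu_k(\omega).
\end{equation}

\emph{Step 2: a central limit theorem for $T_z$.} We condition on $E_u$, which does not affect the staircases of the sites $|i|>R$. A random walk with $d$ steps of law $\nu$ leaves $[-\sqrt L,\sqrt L]$ with probability at most $C\exp(-cL/d)$. Together with \eqref{eq_fresh}, this allows us to couple the increments of the two lines at the sites $R<|i|\le R'$ with i.i.d.\ variables of law $\nu$, with failure probability $o(L^{-2})$. It also shows that the lines reach the edges $\pm(R'+\frac12)$ at height $L+O(\sqrt{ML})$ with probability tending to $1$.

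From there we apply Lemma \ref{lem_line} with $s=4M\sqrt L$ and $K=L^{1/10}$, for which $K\sqrt s\le\sqrt L$. With probability tending to $1$, each line is absorbed within $s$ steps and is at most $2M\sqrt L$ above $h_0$ until then. In the formula of Lemma \ref{lem_cross} for $T_z$, the edges $|f|>R'$ thus contribute $O(M^2L)=o(d^{3/2})$. Hence, with probability tending to $1$,
\[
T_z-\bar T(u)=\sum_{l=1}^{d-1}(d-l)(x_l+x_l')+o(d^{3/2}),
\]
where the $x_l,x_l'$ are i.i.d.\ with law $\nu$. It follows that $(T_z-\bar T(u))/d^{3/2}$ converges to the centered Gaussian law of variance $2\sigma^2/3$. Let $\varphi$ be its density.

\emph{Step 3: a local limit theorem.} By Lemma \ref{lem_cross} we have $T_z\equiv X_{T_z}\equiv u\equiv k$, so $(T_z-k)/2$ is an integer. Let $\psi$ be its characteristic function under $\Pb'(\cdot\,|\,E_u)$. Let $g=\lfloor d/2\rfloor$, and write $T_z=\Sigma+V$ with $\Sigma=\sum_{l=1}^{2g}\Lambda_z(R+l+\frac12)$. The conditional law of $V$ given these $2g$ heights depends only on the last one, by the Markov property of the forward line. The coupling of Step 2 and Lemma \ref{lem_fourier} therefore give
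\[
|\psi(\theta)|\le\exp(-c\min(d^3\theta^2,d))+o(L^{-2})\qquad\text{for }|\theta|\le\pi.
\]
We now substitute $\theta=2\theta'/d^{3/2}$ in the formula $\Pb'(T_z=k\,|\,E_u)=\frac1{2\pi}\int_{-\pi}^\pi\psi(\theta)\,d\theta$. For $\theta'$ in a compact set we use Step 2, and elsewhere we use the last bound. This yields
\begin{equation}\label{eq_llt}
\Pb'(T_z=k\,|\,E_u)=\frac2{d^{3/2}}\Big(\varphi\Big(\frac{k-\bar T(u)}{d^{3/2}}\Big)+o(1)\Big).
\end{equation}

\emph{Step 4: summation.} The events $E_u\cap\{T_{(e,u)}=k\}$, $u\in\mathcal U$, are disjoint, and each implies $\Sc_k=\omega$. The values $\bar T(u)$ form an arithmetic progression with step $4R'=o(d^{3/2})$. Summing \eqref{eq_llt} over $\mathcal U$ therefore gives the Riemann sum $\frac1{2R'}(\int_{-\beta}^\beta\varphi+o(1))$. With \eqref{eq_Eu} and $R'\sim R$, we obtain for every good $\omega$
\[
\Pb'(\Sc_k=\omega)\ge\Big(\int_{-\beta}^\beta\varphi-o(1)\Big)\mu_k(\omega).
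\]
The total variation distance equals $\sum_\omega(\mu_k(\omega)-\Pb'(\Sc_k=\omega))_+$, so its upper limit is at most $1-\int_{-\beta}^\beta\varphi$. We conclude by letting $\beta\to+\infty$.
\end{proof}

\section*{Appendix}

We give here the three proofs postponed above.

\begin{proof}[Proof of \eqref{eq_green}]
Before absorption, $y_{i+1}=y_i+x_i+1$ if $i<0$ and $y_{i+1}=y_i+x_i-1$ if $i\ge0$, where $x_i$ has conditional law $\nu_{y_i}$. Absorption is the first visit to $-1$. Let $G_i=\exp(-\lambda y_i)$, which is at most $\exp(\lambda)$. By Lemma \ref{lem_site}(iii), for small $\lambda$ there is $y_*$ such that, on $\{y_i\ge y_*\}$,
\[
\E[G_{i+1}\,|\,y_i]\le(1-\lambda/2)G_i\quad\text{if }i<0,\qquad\E[G_{i+1}\,|\,y_i]\ge(1+\lambda/2)G_i\quad\text{if }i\ge0.
\]
Let $Q$ be the number of sites $e<i<f_*$ with $y_i<y_*$. Summing the expected increments of $G$ separately over $i<0$ and $i\ge0$, we get $\frac\lambda2\E\sum_{e<i<f_*}G_i\le C(1+\E Q)$. It remains to bound $\E Q$.

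If $i\ge0$ and $1\le y_i<y_*$, absorption occurs at the next step with probability bounded below, since $\nu_y$ charges $-y$. If $i<0$ and $y_i<y_*$, then $y_{i+1}\ge y_*+\lambda^{-1}\ln2$ with probability bounded below. By the supermartingale property of $G$, the chain then stays above $y_*$ until site $0$ with probability at least $1/2$. In each of the two ranges, the number of visits below $y_*$ is thus dominated by a geometric variable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_coal}]
Let $D_l$ be the distance between the lines after $l$ steps. It is a Markov chain on the non-negative even integers, a martingale, and is absorbed at $0$. From each $d\ge2$ it moves with positive probability, since $\Phi_i(a+d)=\Phi_i(a)$ is possible. By \eqref{eq_indep}, this probability is bounded below uniformly in $d$.

Let $\lambda=t^{-1/2}$. For even $x$ we have $\exp(-\lambda x)\ge1-\lambda x+c\lambda^2\one_{\{x\ne0\}}$. Applying this to the increments of $D$ and summing, we get
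\[
\lambda d\ge\E\exp(-\lambda D_t)-\exp(-\lambda d)\ge c\lambda^2\sum_{l<t}\E\big[\exp(-\lambda D_l)\one_{\{D_l>0\}}\big].
\]
Markov's inequality gives $\Pb(D_l>1/\lambda)\le\lambda d$. Each term of the sum is therefore at least $\exp(-1)(\Pb(D_t>0)-\lambda d)$. Since $\lambda^2t=1$, we conclude that $\Pb(D_t>0)\le C\lambda d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_fourier}]
Let $\zeta_1,\dots,\zeta_{2g}$ be the steps. We condition on the unordered pairs $\{\zeta_{g+1-l},\zeta_{g+l}\}$ for $1\le l\le g$. This determines $S_{2g}$, and the orders within the pairs are independent and uniform. Exchanging the $l$-th pair changes $S_1+\dots+S_{2g}$ by $\pm(2l-1)(\zeta_{g+l}-\zeta_{g+1-l})$. With $p_1=\Pb(|\zeta_1-\zeta_2|=1)>0$, the quantity to bound is thus at most
\[
\prod_{l=1}^g\E\Big|\cos\frac{(2l-1)\theta(\zeta_1-\zeta_2)}2\Big|\le\exp\Big(-\frac{p_1}2\sum_{l=1}^g\sin^2\frac{(2l-1)\theta}2\Big).
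\]
By symmetry and continuity we may assume $0<\theta<\pi$. If $\theta\le1/g$, the last sum is at least $cg^3\theta^2$. In general it equals $\frac g2-\frac{\sin(2g\theta)}{4\sin\theta}$. For $1/g\le\theta\le\pi-1/g$ we have $\sin\theta\ge2/(\pi g)$, so the sum is at least $(\frac12-\frac\pi8)g$. For $\theta\ge\pi-1/g$ we have $\sin(2g\theta)\le0$, so the sum is at least $g/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APP} D. J. Amit, G. Parisi and L. Peliti, Asymptotic behavior of the ``true'' self-avoiding walk, \emph{Phys. Rev. B} 27 (1983), 1635--1645.

\bibitem{Dumaz} L. Dumaz, Large deviations and path properties of the true self-repelling motion, arXiv:1105.2948.

\bibitem{KMMP} E. Kosygina, L. Marêché, T. Mountford and J. Peterson, Functional limit theorems for self-interacting random walks, arXiv:2610.28935.

\bibitem{KP} E. Kosygina and J. Peterson, Convergence of rescaled ``true'' self-avoiding walks to the Tóth--Werner ``true'' self-repelling motion, arXiv:2502.10960.

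\bibitem{M22} L. Marêché, Fluctuations of the local times of the self-repelling random walk with directed edges, arXiv:2211.00475.

\bibitem{M26} L. Marêché, True self-repelling motion above a general barrier, arXiv:2602.21775.

\bibitem{MM} L. Marêché and T. Mountford, Limit theorems for the trajectory of the self-repelling random walk with directed edges, arXiv:2306.04320.

\bibitem{MT} S. P. Meyn and R. L. Tweedie, \emph{Markov chains and stochastic stability}, Springer, 1993.

\bibitem{MPV} T. Mountford, L. P. R. Pimentel and G. Valle, Central limit theorem for the self-repelling random walk with directed edges, arXiv:1403.2789.

\bibitem{NR} C. M. Newman and K. Ravishankar, Convergence of the Tóth lattice filling curve to the Tóth--Werner plane filling curve, \emph{ALEA} 1 (2006), 333--346.

\bibitem{T95} B. Tóth, The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems, \emph{Ann. Probab.} 23 (1995), 1523--1556.

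\bibitem{TV} B. Tóth and B. Vető, Self-repelling random walk with directed edges on $\Z$, \emph{Electron. J. Probab.} 13 (2008), 1909--1926.

\bibitem{TW} B. Tóth and W. Werner, The true self-repelling motion, \emph{Probab. Theory Related Fields} 111 (1998), 375--452.

\end{thebibliography}

\end{document}
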